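\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\begin{document}
\title{Causality and the effective inertial mass in viscous dissipative
collapse: A nonlinear approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Misner--Sharp equations are coupled to the Israel--Stewart equations for
heat flux, bulk viscosity and shear viscosity, with viscous/heat couplings, and
are solved exactly for the acceleration. The resulting inertial mass density
differs from the one found previously. It obeys two sum rules which involve the
characteristic speeds but not the heat flux. From these we prove, without
linearizing, that it cannot vanish or change sign in a causal evolution, as
long as a stiffness determinant built from the viscous stresses stays positive.
This condition is automatic without viscosity, and an exact solution shows that
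it cannot be dropped in general. Explicit lower bounds are obtained, and those
for a non--viscous fluid are shown to be sharp. Positivity of the inertia is
also proved without any symmetry. The consequences for the thermo--inertial
bounce are discussed.
\end{abstract}

\section{Introduction}

A collapsing stellar core loses its binding energy through dissipative
processes, on time scales which may be comparable with the relaxation times of
the matter. Its dynamics therefore calls for a hyperbolic theory of
dissipation, and the usual choice is that of M\"uller, Israel and Stewart
\cite{Mu,IS}.

In this theory an acceleration drives a heat flux, and the momentum of that flux
reacts on the fluid. As a result the inertial mass density $\mu+p$ is multiplied
by $1-\Lambda$, where $\Lambda=\kappa T/[\tau_1(\mu+p)]$, $\kappa$ is the
thermal conductivity and $\tau_1$ the thermal relaxation time \cite{H97,HS}.
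Herrera, Di Prisco, Fuenmayor and Troconis \cite{HDFT} included, within the
Misner--Sharp approach \cite{MS}, free streaming radiation, causal bulk and
shear viscosity, and the viscous/heat couplings. They obtained a factor
$1-\Lambda+\Delta$, which also multiplies the gravitational force, and suggested
that it might become small enough to reverse a collapse. A numerical model of
such a bounce, with $\Lambda$ prescribed as a function of time, is given in
\cite{HDB}.

The state in which the inertia vanishes is known as the critical point. Whether
a fluid can reach it is an old question. For small perturbations of equilibrium
it is excluded by the conditions of Hiscock and Lindblom \cite{HL83} (see also
\cite{AC}). It has been objected, however, that those conditions come from a
linearization which fails precisely near the critical point, so that the latter
might still be attained \cite{HM97,HM98,H02}. The objection was repeated for
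axially symmetric fluids \cite{axial}, and bounces at the critical point
continue to be invoked \cite{fRT}. A nonlinear argument is needed to decide the
matter.

Nonlinear causality is by now partly understood. For a heat conducting
ultrarelativistic gas in plane symmetry, Hiscock and Lindblom \cite{HL88} found
that hyperbolicity is lost at a finite heat flux. Conditions for viscous fluids
were derived in \cite{BDN,BDHNR}, and Cordeiro et al.\ \cite{C26} have recently
given necessary and sufficient ones for bulk and shear viscosity coupled to
gravity, in the absence of heat flow. Heat flow in the absence of viscosity was
treated in \cite{C25}. From these works we take the method of constraining a
state through the roots of its characteristic polynomial. As far as we know,
there is no nonlinear analysis of the three dissipative channels together with
their couplings, and no nonlinear lower bound for the inertia.

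Our aim is to supply both. We shall find that the factor of \cite{HDFT} has to be
replaced by a different one, and that causality keeps the new factor away from
zero for any value of the heat flux, under one condition on the viscous
stresses.

The plan is as follows. Section 2 collects the field equations. In Section 3 the
transport equations are added and the inertial mass density is obtained. Section
4 relates it to the characteristic speeds. The lower bounds are derived and
tested in Section 5, and spherical symmetry is removed in Section 6. The last
section is devoted to the consequences for collapse.

\section{The basic equations}

We keep close to the notation of \cite{HDFT}. The exterior spacetime and the
junction conditions will not be needed.

\subsection{Interior spacetime}

In comoving coordinates the line element is
\begin{equation}
ds^2=-A^2dt^2+B^2dr^2+R^2(d\theta^2+\sin^2\theta\,d\phi^2).
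\end{equation}
Let $V^\alpha=A^{-1}\delta^\alpha_0$, $\chi^\alpha=B^{-1}\delta^\alpha_1$,
$l^\alpha=V^\alpha+\chi^\alpha$ and
$h_{\alpha\beta}=g_{\alpha\beta}+V_\alpha V_\beta$. The matter is described by
a conserved current $nV^\alpha$ and by
\begin{equation}
T_{\alpha\beta}=\mu V_\alpha V_\beta+(p+\Pi)h_{\alpha\beta}
+\tfrac32\varpi\left(\chi_\alpha\chi_\beta-\tfrac13h_{\alpha\beta}\right)
+2qV_{(\alpha}\chi_{\beta)}+\epsilon l_\alpha l_\beta .
\end{equation}
Here $q$ is the heat flux, $\Pi$ the bulk stress, $\varpi$ the radial shear
stress (called $\frac23\Omega$ in \cite{HDFT}), and $\epsilon$ the density of
free streaming radiation. We write
\begin{equation}
P=p+\Pi+\varpi,\qquad P_\perp=p+\Pi-\tfrac12\varpi,\qquad w=\mu+P .
\end{equation}

The pressure $p$ and the temperature $T$ are smooth functions of $n$ and $\mu$,
and subscripts $n,\mu$ denote partial derivatives in these variables. We assume
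that $n$, $T$ and $\mu+p$ are positive and that equilibrium is
thermodynamically stable,
\begin{equation}
c_V=(\partial\mu/\partial T)_n>0,\qquad K_T=n(\partial p/\partial n)_T>0 .
\end{equation}
Put $\gamma=(\ln T)_\mu=1/(Tc_V)$. The adiabatic sound speed is given by
$(\mu+p)c_s^2=np_n+(\mu+p)p_\mu$. The integrability of the Gibbs relation gives
the first of the following identities, and the second follows from it:
\begin{equation}
n(\ln T)_n+(\mu+p)\gamma=p_\mu,\qquad (\mu+p)c_s^2\gamma-p_\mu^2=K_T\gamma .
\label{thermo}
\end{equation}

\subsection{The Einstein equations}

With $D_T=A^{-1}\partial_t$ and $D_\chi=B^{-1}\partial_r$, define
\begin{equation}
U=D_TR,\qquad E=D_\chi R,\qquad a=D_\chi\ln A,\qquad H=D_T\ln B .
\end{equation}
Then $a$ is the acceleration, $\Theta=H+2U/R$ the expansion, $\sigma=H-U/R$ the
shear, and $m=\frac R2(1+U^2-E^2)$ the mass function. The two field equations
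that we need are \cite{HDFT}
\begin{align}
D_\chi U&=EH+4\pi R(q+\epsilon),\label{con}\\
D_TU&=-W+Ea,\qquad W\equiv\frac{m}{R^2}+4\pi R(P+\epsilon).\label{acc}
\end{align}

\subsection{Dynamical equations}

In \cite{HDFT} no equation is imposed on $\epsilon$. We close the system with
the transfer equation $(\epsilon l^\alpha l^\beta)_{;\beta}=\Gamma l^\alpha$,
where the net emission rate $\Gamma$ is any smooth function of the
undifferentiated variables. It reads
\begin{equation}
D_T\epsilon+D_\chi\epsilon+2\epsilon\left(a+H+\frac{U+E}{R}\right)=\Gamma .
\label{rad}
\end{equation}
Particle conservation and the Bianchi identities, with (\ref{rad}) subtracted
from the latter, give
\begin{align}
&D_Tn=-n\Theta,\label{num}\\
&D_T\mu=-2qa+Y,\qquad
Y\equiv-wH-2(\mu+P_\perp)\frac UR-D_\chi q-2q\frac ER-\Gamma,\label{ene}\\
&wa+D_Tq+D_\chi P+2q\left(H+\frac UR\right)+3\varpi\frac ER=-\Gamma .\label{mom}
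\end{align}

\section{Transport equations}

Let $\tau_0,\tau_1,\tau_2$ be the relaxation times, $\zeta$ and $\eta$ the
viscosity coefficients, and $\alpha_0,\alpha_1$ the viscous/heat couplings. All
of them, as well as $\kappa$, are smooth functions of $n$ and $\mu$. We set
\begin{equation}
\beta_0=\frac{\tau_0}{\zeta},\quad \beta_1=\frac{\tau_1}{\kappa T},\quad
\beta_2=\frac{\tau_2}{2\eta},\quad g_0=\frac1{\beta_0},\quad
g_2=\frac{2}{3\beta_2},\quad f_A=\frac12\ln\frac{\beta_A}{nT},
\end{equation}
with $\beta_A>0$. Using (\ref{num}), the transport equations of \cite{HDFT} take
the form
\begin{align}
D_T\Pi+\Pi D_Tf_0+\frac{\Pi}{\tau_0}
&=g_0\left\{-\Theta+\alpha_0\left[D_\chi q+q\left(a+\frac{2E}{R}\right)\right]\right\},
\label{bulk}\\
D_T\varpi+\varpi D_Tf_2+\frac{\varpi}{\tau_2}
&=g_2\left\{-\sigma+\alpha_1\left[D_\chi q-q\frac ER\right]\right\},\label{shear}\\
\beta_1\left(D_Tq+qD_Tf_1+\frac{q}{\tau_1}\right)&=-La-Z,\label{heat}
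\end{align}
where $L=1-\alpha_1\varpi$ and
\begin{equation}
Z=\Xi_nD_\chi n+\Xi_\mu D_\chi\mu-\alpha_0D_\chi\Pi
-\alpha_1\left(D_\chi\varpi+3\varpi\frac ER\right).
\end{equation}
The coefficients $\Xi_n,\Xi_\mu$ are the components of the one--form
\begin{equation}
\Xi=d\ln T-T\Pi\,d(\alpha_0/T)-T\varpi\,d(\alpha_1/T).\label{Xi}
\end{equation}

In \cite{HDFT} the derivatives of $\alpha_0,\alpha_1$ in (\ref{Xi}) are omitted.
Our general results hold with or without them. They also hold for the truncated
theory, obtained by setting $f_A=0$. If one of the viscosities is absent, the
corresponding stress and the corresponding $g_A$ are set to zero.

We now eliminate the time derivatives. From (\ref{num}) and (\ref{ene}),
\begin{equation}
D_Tf_1=f_{1\mu}(Y-2qa)-nf_{1n}\Theta .
\end{equation}
Inserting this in (\ref{heat}), and the resulting $D_Tq$ in (\ref{mom}), we get
$\M a=F$, where
\begin{equation}
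\boxed{\;\M=w-\frac{\kappa T}{\tau_1}(1-\alpha_1\varpi)+2q^2f_{1\mu}\;}
\label{M}
\end{equation}
and
\begin{equation}
F=-D_\chi P-3\varpi\frac ER-2q\left(H+\frac UR\right)-\Gamma+\frac q{\tau_1}
+\frac Z{\beta_1}+q\left(f_{1\mu}Y-nf_{1n}\Theta\right).
\end{equation}
In the full theory $2f_{1\mu}=\partial_\mu\ln(\tau_1/\kappa T^2)$. With
(\ref{acc}), the equation of motion becomes
\begin{equation}
\M\,(D_TU+W)=EF .\label{eom}
\end{equation}

The force $F$ depends only on the state of the sphere at the given instant,
since $H$ is part of the Cauchy data and is fixed by (\ref{con}) where $E\ne0$.
Once $a$ is known, equations (\ref{rad})--(\ref{ene}) and
(\ref{bulk})--(\ref{heat}) determine all the remaining time derivatives. Thus
the matter equations can be solved uniquely for the acceleration and the time
derivatives if and only if $\M\neq0$. This identifies $\M$ as the inertial mass
density, and $\M=0$ as the critical point.

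Let us compare with \cite{HDFT}, where the coefficient of $D_TU$ is
\begin{equation}
(w+2\epsilon)(1-\Lambda+\Delta)=w+2\epsilon-L/\beta_1+(w+2\epsilon)\Delta .
\end{equation}
The other side of that equation still contains $D_T\Pi$, $D_T\epsilon$ and
$D_T(\tau_1/\kappa T^2)$, and each of these depends on $a$. By (\ref{bulk}), the
first cancels the term in $\Delta$. By (\ref{rad}), the second cancels
$2\epsilon$. By (\ref{ene}), the third supplies the last term of (\ref{M}). In
fact, if $\alpha_0q\ne0$, one may give $\Delta$ any value by adding a multiple of
(\ref{bulk}) to the equation of motion, so that it has no invariant meaning.

\section{The characteristic speeds}

Consider a spherical front moving with velocity $v$ relative to the fluid. Across
it the matter variables are continuous, and so are the metric and its first
derivatives in harmonic coordinates, while the first derivatives of the matter
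variables may jump. (Gravity itself only adds the light cone to the
characteristics \cite{BDN}.) If $D_\chi u$ jumps by $\hat u$, then $D_Tu$ jumps
by $-v\hat u$.

The quantities $R$, $U$ and $E$ are continuous. If $\psi$ is the rapidity of the
fluid in a $C^1$ radial frame, then $a-D_T\psi$ and $H-D_\chi\psi$ are continuous
too. Hence $H$ jumps by some amount $x$, and $a$ jumps by $-vx$. We put
$z=\hat q$. No derivative of $\epsilon$ occurs in the fluid equations, so that
(\ref{rad}) only contributes the speed $v=1$.

Equations (\ref{num}), (\ref{ene}), (\ref{bulk}) and (\ref{shear}) give
\begin{align}
v\hat n&=nx, & v\hat\Pi&=g_0(x-\alpha_0z+\alpha_0qvx)-\Pi v\hat f_0,\nonumber\\
v\hat\mu&=(w-2qv)x+z, & v\hat\varpi&=g_2(x-\alpha_1z)-\varpi v\hat f_2,
\label{j1}
\end{align}
whereas (\ref{mom}) and (\ref{heat}) give
\begin{align}
&\hat p+\hat\Pi+\hat\varpi+2qx-v(wx+z)=0,\nonumber\\
&\hat\Xi-\alpha_0\hat\Pi-\alpha_1\hat\varpi-vLx-v\beta_1(z+q\hat f_1)=0 .
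\label{j2}
\end{align}
Here, for a one--form $\omega=\omega_ndn+\omega_\mu d\mu$ or for the differential
of a function, $\hat\omega=\omega_n\hat n+\omega_\mu\hat\mu$. Writing
$\omega_*=n\omega_n+w\omega_\mu$, we have
\begin{equation}
v\hat\omega=\omega_*x+\omega_\mu(z-2qvx).
\end{equation}

It is convenient to introduce the one--forms
\begin{equation}
\Phi=dp-\Pi\,df_0-\varpi\,df_2,\qquad
\Psi=\Xi+\alpha_0\Pi\,df_0+\alpha_1\varpi\,df_2,
\end{equation}
the stiffness matrix
\begin{equation}
K=\begin{pmatrix}\Phi_*&\Phi_\mu\\ \Psi_*&\Psi_\mu\end{pmatrix}
+g_0\begin{pmatrix}1&-\alpha_0\\-\alpha_0&\alpha_0^2\end{pmatrix}
+g_2\begin{pmatrix}1&-\alpha_1\\-\alpha_1&\alpha_1^2\end{pmatrix},\label{K}
\end{equation}
and the scalars
\begin{equation}
\nu=1-\tfrac12g_0\alpha_0-g_2\alpha_1,\quad \lambda_1=\beta_1qf_{1\mu},\quad
\lambda_2=-q\left(2\Psi_\mu+g_0\alpha_0^2+\beta_1f_{1*}\right).
\end{equation}
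Observe that neither $K$ nor $\nu$ depends on $q$.

For $v\neq0$ we multiply (\ref{j2}) by $v$ and substitute (\ref{j1}). The result
is
\begin{equation}
\begin{pmatrix}
K_{11}+2q(\nu-K_{12})v-wv^2 & K_{12}-v^2\\
K_{21}+\lambda_2v-(L-2q\lambda_1)v^2 & K_{22}-\lambda_1v-\beta_1v^2
\end{pmatrix}
\begin{pmatrix}x\\z\end{pmatrix}=0 .\label{sym}
\end{equation}
The non--zero characteristic speeds of the fluid are therefore the non--zero
roots of the determinant of this matrix, $Q(v)=\sum_{j=0}^4c_jv^j$, where
\begin{align}
c_4&=w\beta_1-L+2q\lambda_1=\beta_1\M,\nonumber\\
c_3&=w\lambda_1-2q\beta_1(\nu-K_{12})+\lambda_2,\nonumber\\
c_2&=K_{21}+LK_{12}-\beta_1K_{11}-wK_{22}-2\nu q\lambda_1,\label{coef}\\
c_1&=2q(\nu-K_{12})K_{22}-\lambda_1K_{11}-\lambda_2K_{12},\nonumber\\
c_0&=\det K .\nonumber
\end{align}
A state with $\M\ne0$ will be called \emph{causal} if the four roots $v_i$ of
$Q$ are real and lie in $[-1,1]$. Nothing is required of states with $\M=0$, so
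the critical point is not excluded by definition.

The heat flux is absent from $c_0$, and it cancels in the combination
\begin{equation}
N\equiv c_2+\nu c_4=\nu(w\beta_1-L)+K_{21}+LK_{12}-\beta_1K_{11}-wK_{22}.
\end{equation}
Expressing the coefficients in terms of the roots, we obtain two sum rules,
valid whenever $\M\ne0$:
\begin{equation}
\boxed{\;\beta_1\M\,v_1v_2v_3v_4=\det K,\qquad
\beta_1\M\Big(\nu+\sum_{i<j}v_iv_j\Big)=N .\;}\label{sum}
\end{equation}

Their right hand sides depend only on $n$, $\mu$, $\Pi$ and $\varpi$. In
particular,
\begin{equation}
\max_i|v_i|\ge\left|\frac{\det K}{\beta_1\M}\right|^{1/4}.\label{fast}
\end{equation}
Moreover, a critical state can be a limit of causal states only if $\det K$ and
$N$ both vanish there. No choice of $q$ can bring this about.

\section{Lower bounds for the inertial mass}

\subsection{The general case}

Let $\mathcal R$ be a connected part of the history of the fluid, on which the
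matter variables are continuous. We assume that
\begin{itemize}
\item[(i)] $\det K>0$ on $\mathcal R$;
\item[(ii)] the state is causal at each point of $\mathcal R$ where $\M\ne0$;
\item[(iii)] there is at least one point of $\mathcal R$ where $q=0$ and
$\M\ne0$.
\end{itemize}
The last point may be any non--critical event on a regular centre, or in an
initial equilibrium. Condition (i) is examined in Section 5.3.

Where $\M\ne0$, (ii) and (\ref{sum}) give $\beta_1|\M|\ge\det K$. By (i), the
open subset of $\mathcal R$ defined by $\M\ne0$ thus coincides with the closed
subset defined by $\beta_1|\M|\ge\det K$. It is not empty, and so it is the whole
of $\mathcal R$.

At the point (iii) the polynomial $Q$ is even. Its roots are real and non--zero,
so two are positive and two are negative, and (\ref{sum}) shows that $\M>0$
there. The roots vary continuously on $\mathcal R$ and never vanish. Both
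properties therefore hold everywhere on $\mathcal R$.

Denote the roots by $u_1,u_2,-u_3,-u_4$, with $0<u_i\le1$, and let
$X_+=u_1u_2$, $X_-=u_3u_4$. Then
\begin{equation}
\frac{c_0}{c_4}=X_+X_-,\qquad \frac{c_2}{c_4}=X_++X_--(u_1+u_2)(u_3+u_4).
\end{equation}
We have $2\sqrt{X_+}\le u_1+u_2\le1+X_+$, the same for the other pair, and also
$X_++X_-\le1+X_+X_-$. It follows that
\begin{equation}
-(c_4+c_0)\le c_2\le c_4+c_0-4\sqrt{c_0c_4}.\label{c2}
\end{equation}

Substituting $c_2=N-\nu c_4$, we arrive at our main result. \emph{Under
(i)--(iii), and for any heat flux, the critical point is never reached. At every
point of $\mathcal R$,}
\begin{equation}
\boxed{\;\M\ge\frac{\kappa T}{\tau_1}\det K>0\;}\label{main}
\end{equation}
\emph{and}
\begin{equation}
(\nu-1)\beta_1\M-\det K\le N\le(\nu+1)\beta_1\M+\det K-4\sqrt{\beta_1\M\det K}.
\label{main2}
\end{equation}

If $\alpha_0=\alpha_1=0$, then $\nu=L=1$ and
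\begin{equation}
S\equiv N+\det K=(w-K_{11})(\beta_1-K_{22})-(1-K_{12})(1-K_{21}).
\end{equation}
In this case (\ref{main2}) reads $0\le S\le2(\sqrt{c_4}-\sqrt{c_0})^2$. Since
$c_4\ge c_0$, we obtain
\begin{equation}
S\ge0,\qquad \M\ge\frac{\kappa T}{\tau_1}
\left(\sqrt{\det K}+\sqrt{S/2}\right)^2 .\label{sharp}
\end{equation}

\subsection{The non--viscous fluid}

Without viscosity $w=\mu+p$ and $\nu=L=1$, and (\ref{thermo}) gives
\begin{equation}
K=\begin{pmatrix}wc_s^2&p_\mu\\p_\mu&\gamma\end{pmatrix},\qquad
\det K=K_T\gamma>0 .\label{K0}
\end{equation}
Thus (i) holds automatically. Assuming $c_s^2<1$, we find
\begin{equation}
S=w(1-c_s^2)(\beta_1-\bar\beta),\qquad
\bar\beta\equiv\gamma+\frac{(1-p_\mu)^2}{w(1-c_s^2)},
\end{equation}
so that $\beta_1\ge\bar\beta$. This is the linear causality condition of
\cite{HL83}, which is now seen to be necessary at arbitrary $q$. Also
$w\gamma>p_\mu^2/c_s^2$ by (\ref{K0}), and the Cauchy--Schwarz inequality yields
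\begin{equation}
w\bar\beta>\frac{p_\mu^2}{c_s^2}+\frac{(1-p_\mu)^2}{1-c_s^2}\ge1 .
\end{equation}

Next, with $b=\bar\beta/\beta_1\in(0,1]$, the bound (\ref{sharp}) becomes
\begin{equation}
\sqrt{\M}\ge\sqrt{b}\,\sqrt{K_T\gamma/\bar\beta}
+\sqrt{1-b}\,\sqrt{w(1-c_s^2)/2},
\end{equation}
and $\sqrt b+\sqrt{1-b}\ge1$. Hence \emph{a non--viscous fluid satisfying (ii)
and (iii) obeys}
\begin{equation}
\Lambda=\frac1{w\beta_1}\le\frac1{w\bar\beta}<1,\qquad
\Lambda\le\frac{Tc_V}{w},\qquad
\M\ge\min\left\{\frac{K_T\gamma}{\bar\beta},\ \frac{w(1-c_s^2)}2\right\}.
\label{eos}
\end{equation}
These bounds depend on the equation of state alone, whatever $\kappa$, $\tau_1$
and $q$ may be.

To see that they are sharp, take the ultrarelativistic gas $\mu=3p$, $p=nT$, in
the full theory, and choose units with $p=1$ at the state considered. Then
$w=4$, $K_{11}=\frac43$, $K_{12}=K_{21}=K_{22}=\frac13$ and
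$\bar\beta=\frac12$, and (\ref{eos}) gives $\M\ge w/6$. For $0<s<1$ choose
\begin{equation}
\beta_1=\frac{2+s^2}{4},\qquad q=\frac{2s(2-s)}{2-s^2}.
\end{equation}
From (\ref{coef}) we have
\begin{equation}
c_0=\tfrac13,\qquad c_4+c_2+c_0=S=\tfrac23s^2,\qquad
c_3+3c_1=\tfrac43q(1-\beta_1)=\tfrac23s(2-s).
\end{equation}
Since $q\neq0$, the two first derivatives of $\beta_1(n,\mu)$ can be chosen to
give $\lambda_1$ and $\lambda_2$ any values, and hence to give
$c_4=\frac13(1+s)^2$ and $c_3=-\frac23s(1+s)$. All five coefficients are then
fixed, and
\begin{equation}
Q(v)=\tfrac13(v-1)^2\left[(1+s)v+1\right]^2 .
\end{equation}

This state is causal, has two speeds of each sign, and gives equality in the
second relation (\ref{sharp}). Furthermore
$\M/w=(1+s)^2/[3(2+s^2)]\to\frac16$ as $s\to0$. So neither bound for $\M$ can be
improved within the class of causal states with two speeds of each sign. The
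factor $\frac12$ in (\ref{sharp}) is a nonlinear effect: at $q=0$ one has
$S=c_4(1-u_1^2)(1-u_2^2)\le(\sqrt{c_4}-\sqrt{c_0})^2$, and the factor could be
removed.

\subsection{The condition on the viscous stresses}

At $\Pi=\varpi=0$ the matrix (\ref{K}) is the sum of the positive definite matrix
(\ref{K0}) and two positive semidefinite ones. Condition (i) therefore holds, for
any couplings, in a range of stresses which does not depend on $q$.

This range is often large. For $\alpha_0=\alpha_1=0$, (\ref{K}) gives
\begin{equation}
\det K=\gamma\left[K_T+g_0+g_2
-n\Pi\left(\frac{\partial f_0}{\partial n}\right)_T
-n\varpi\left(\frac{\partial f_2}{\partial n}\right)_T\right].
\end{equation}
In the truncated theory this is always positive. For a dilute gas, where $p=nT$
and $\beta_A\propto1/n$ at fixed $T$, it equals $\gamma(P+g_0+g_2)$, and it is
positive whenever the radial pressure is not negative.

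For an example with coupling, take the ultrarelativistic gas without bulk
viscosity, with $p\beta_2$ and $k=p\alpha_1$ constant and with $\Xi$ as in
(\ref{Xi}). Writing $y=P/p$, we have $\Phi=\frac13y\,d\mu$ and
$\Psi=[1+k(y-1)]\,d\ln T$, whence
\begin{equation}
3\det K=y\,[1+k(y-1)]+\frac{g_2}{p}\left[1+k(3y-1)+2k^2y(y+1)\right].
\end{equation}
The pressures $P$ and $P_\perp$ are non--negative for $0\le y\le3$. If
$|k|<\frac12$, the first bracket is positive in this interval. So is the second:
for $y\le1$ because $|k(3y-1)|<1$, and for $y\ge1$ because its discriminant in
$k$, which is $y^2-14y+1$, is negative. Thus (i) holds for all states with
non--negative pressures.

Nevertheless, (i) cannot be discarded. Consider the same gas without shear
viscosity, with $\alpha_0=0$, $\beta_1=1/p$, $\beta_0\propto pn^{-4/3}$ and
constant $\tau_0$. Then $f_0=-\frac23\ln n+\mathrm{const}$. Putting $\xi=\Pi/p$
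and $\delta=g_0/p$, we find at $q=0$
\begin{equation}
\M=p(3+\xi),\qquad
Q=\left(v^2-\tfrac13\right)\left[(3+\xi)v^2-\left(1+\delta+\tfrac23\xi\right)\right].
\label{ex}
\end{equation}

For a flat Friedmann solution with $\epsilon=\Gamma=0$, the equations reduce to
the constraint $\Theta^2=24\pi\mu$ and the regular system
\begin{align}
D_T\ln p&=-\tfrac13(4+\xi)\Theta,\qquad
D_T\ln\delta=\tfrac23(2+\xi)\Theta,\nonumber\\
D_T\xi&=\left[\tfrac13\xi(2+\xi)-\delta\right]\Theta-\xi/\tau_0 .
\end{align}
Take the collapsing solution which passes through $\xi=-3$, $\delta=1$,
$\Theta=-1/\tau_0$. At that instant $3+\xi$ and $1+\delta+\frac23\xi$ both
vanish, with derivatives $3/\tau_0$ and $8/(3\tau_0)$ respectively. By
(\ref{ex}), at nearby times the squared speeds are $\frac13$ and a number close
to $\frac89$.

This exact solution is therefore causal on both sides of the critical point, and
$\M$ changes sign. As the sum rules demand, $\det K$ vanishes at the crossing,
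where the pressure is $P=-2p$.

\section{Fluids without spherical symmetry}

We now consider an arbitrary spacetime, with $\epsilon=0$. Latin indices refer to
an orthonormal frame orthogonal to $V^\alpha$, derivatives are projected on it,
and $w_0=\mu+p+\Pi$. Besides (\ref{num}), the conservation laws and the covariant
transport equations of \cite{HDFT} are
\begin{align}
&D_T\mu=-w_0\Theta-\pi_{ij}\sigma_{ij}-\nabla_iq_i-2q_ia_i,\nonumber\\
&w_0a_i+\pi_{ij}a_j+D_Tq_i=-\nabla_i(p+\Pi)-\nabla_j\pi_{ij}-\Theta q_i
-q_j\nabla_jV_i,\nonumber\\
&D_T\Pi+\Pi D_Tf_0+\Pi/\tau_0=g_0[-\Theta+\alpha_0(\nabla_iq_i+q_ia_i)],
\label{gen}\\
&\beta_2(D_T\pi_{ij}+\pi_{ij}D_Tf_2+\pi_{ij}/\tau_2)
=-\sigma_{ij}+\alpha_1\nabla_{\langle i}q_{j\rangle},\nonumber\\
&\beta_1(D_Tq_i+q_iD_Tf_1+q_i/\tau_1)
=-a_i-\Xi_i+\alpha_0\nabla_i\Pi+\alpha_1(\nabla_j\pi_{ij}+\pi_{ij}a_j),\nonumber
\end{align}
where $\Xi_i=\nabla_i\ln T-T\Pi\nabla_i(\alpha_0/T)-T\pi_{ij}\nabla_j(\alpha_1/T)$.
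The elimination of Section 3 now produces the inertia tensor
\begin{equation}
\M_{ij}=\left(w_0-\frac1{\beta_1}\right)\delta_{ij}
+\left(1+\frac{\alpha_1}{\beta_1}\right)\pi_{ij}+2f_{1\mu}q_iq_j .
\end{equation}

Across a front with unit normal $e_i$ and speed $v$, let $\nabla_jV_i$ and
$\nabla_jq_i$ jump by $e_jx_i$ and $e_jz_i$. As before, we multiply the jumps of
the momentum and heat equations by $v$ and eliminate $\hat n$, $\hat\mu$,
$\hat\Pi$ and $\hat\pi_{ij}$. This leaves six equations for $(x_i,z_i)$, which
are quadratic in $v$. The matrix multiplying $-v^2$ is
\begin{equation}
\begin{pmatrix}w_0\delta_{ij}+\pi_{ij}&\delta_{ij}\\
\delta_{ij}-\alpha_1\pi_{ij}-2\beta_1f_{1\mu}q_iq_j&\beta_1\delta_{ij}\end{pmatrix}.
\end{equation}
The determinant $\mathcal D_e(v)$ of the system thus has degree at most twelve,
and its coefficient of $v^{12}$ is $\beta_1^3\det\M_{ij}$. A state with
$\det\M_{ij}\ne0$ is called causal if, for every $e_i$, the roots of
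$\mathcal D_e$ lie in $[-1,1]$. In that case every coefficient of $\mathcal D_e$
is bounded by a numerical multiple of $\beta_1^3|\det\M_{ij}|$. Consequently, if
a state with $\det\M_{ij}=0$ is a limit of causal states, then $\mathcal D_e$
vanishes identically there for every $e_i$.

Let us examine this possibility. We diagonalize $\pi_{ij}$, with eigenvalues
$\pi_i$, and take $e_i$ along the first axis. Then
\begin{equation}
v\hat\mu=(w_0+\pi_1)x_1+z_1-2vq_ix_i .
\end{equation}
The two longitudinal equations do not contain $z_2,z_3$. At $v=0$ they reduce to
$K(x_1,z_1)^T=0$, with $K$ given by (\ref{K}) for $\varpi=\pi_1$. For $b=2,3$
(no sum), the transverse equations are
\begin{align}
&\frac{x_b-\alpha_1z_b}{2\beta_2}+v(q_bx_1+q_1x_b)
-v^2[(w_0+\pi_b)x_b+z_b]=0,\label{t1}\\
&v[\alpha_1q_1x_b+q_b(\alpha_1x_1-\beta_1v\hat f_1)]
-v^2[(1+\alpha_1w_0)x_b+(\beta_1+\alpha_1)z_b]=0 .\label{t2}
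\end{align}
The first is the momentum equation. The second is the heat equation plus
$\alpha_1$ times the first. There are three cases.

\emph{(a) $\alpha_1=0$.} The columns of $z_2$ and $z_3$ are divisible by $v^2$.
After dividing them and setting $v=0$, the matrix is block triangular. The
coefficient of $v^4$ in $\mathcal D_e$ is $\pm(\beta_1/2\beta_2)^2\det K$.

\emph{(b) $\alpha_1\ne0$ and $q_i\ne0$.} We label the axes so that $q_1\ne0$. The
two rows (\ref{t2}) are divisible by $v$. After dividing them and setting $v=0$,
the matrix is again block triangular, because $v\hat f_1$ then involves only
$x_1$ and $z_1$. The coefficient of $v^2$ is
$\pm(\alpha_1^2q_1/2\beta_2)^2\det K$.

\emph{(c) $q_i=0$.} The system splits into three blocks, and
\begin{equation}
\mathcal D_e=\pm Q(v)\prod_{b=2,3}v^2\left(\beta_1\M_{bb}v^2-\frac{J}{2\beta_2}\right),
\qquad
J=\frac{(\beta_1+\alpha_1)^2}{\beta_1}+\alpha_1^2\left(w_0-\frac1{\beta_1}\right).
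\label{split}
\end{equation}
Here $Q(0)=\det K$. If $\M_{ij}$ is positive semidefinite, its trace gives
$w_0\ge1/\beta_1$, and then $J>0$ provided $\alpha_1\ne-\beta_1$.

Suppose now that, on a connected region where the variables are continuous,
\begin{itemize}
\item[(i$'$)] $\alpha_1\ne-\beta_1$, and $\det K>0$ for $\varpi=\pi_1,\pi_2,\pi_3$;
\item[(ii$'$)] the state is causal wherever $\det\M_{ij}\ne0$;
\item[(iii$'$)] at some point $q_i=0$ and $\det\M_{ij}\ne0$.
\end{itemize}
At the point (iii$'$) the tensor $\M_{ij}$ is diagonal. For each axis $Q$ is an
even factor of $\mathcal D_e$, by (\ref{split}), and the argument of Section 5.1
shows that the corresponding eigenvalue is positive. The set where $\M_{ij}$ is
positive definite is therefore non--empty, and it is open.

At a limit point of this set, $\M_{ij}$ is positive semidefinite. If it were
singular, $\mathcal D_e$ would vanish identically for every $e_i$, which
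contradicts (a), (b) or (c). The set is thus closed as well. We conclude that
\emph{under (i$'$)--(iii$'$) the inertia tensor is positive definite throughout
the region, whatever the geometry of the flow and the size of the heat flux.}

If shear viscosity is absent, no new argument is needed. For a front normal to
$q_i$ the longitudinal equations decouple and coincide with (\ref{sym}). The
bounds of Section 5 then apply, under (i)--(iii) for such fronts, to the
eigenvalue of $\M_{ij}$ along $q_i$. For a non--viscous fluid the other two
eigenvalues equal $w(1-\Lambda)$, which is positive by (\ref{eos}). In
particular, this answers the objection raised in \cite{axial} for axial symmetry.

\section{Conclusions}

The inertial mass density of a viscous, heat conducting and radiating sphere is
given by (\ref{M}). In comparison with \cite{HDFT}, the terms in $\Delta$ and
$\epsilon$ disappear, and a term quadratic in the heat flux appears. This density
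is tied to the characteristic speeds by the sum rules (\ref{sum}).

It follows that nonlinear effects do not open a way to the critical point. While
$\det K$ stays positive, as it always does without viscosity, a fluid that
approaches that point must first cease to be causal, and by (\ref{fast}) the
modulus of one of its characteristic speeds diverges. A causal crossing is
possible only where the viscous stresses have cancelled the stiffness
determinant, and Section 5.3 shows that this exception does occur.

For the bounce, let $\M_0>0$ be any of our lower bounds. Equation (\ref{eom})
gives
\begin{equation}
|D_TU+W|\le|EF|/\M_0 .
\end{equation}
Where $W>0$, a collapsing shell can be decelerated only if $EF\ge\M_0W$. The
weight of the shell can thus be neither cancelled nor reversed by dissipation,
and an arbitrarily small force cannot halt it.

In the truncated non--viscous theory used in \cite{HDB} we have
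$\M=w(1-\Lambda)$, and (\ref{eos}) shows that the loss of inertia is at most
$Tc_V$. For a non--relativistic monatomic gas this is $\frac32p$, a small
fraction of $w$. The values of $\Lambda$ of order one prescribed in that model
are compatible with causality only if $Tc_V$ is at least comparable with the
enthalpy density. A bounce driven by pressure remains possible, of course, and so
does a large reduction of the inertia in radiation dominated matter, for which
$w\bar\beta$ is close to one.

Finally, our results concern continuous solutions of the transport equations
written above. Shocks, couplings to the vorticity, and versions of the theory in
which gradients of $\alpha_0,\alpha_1$ enter the viscous equations would require
a separate analysis.

\begin{thebibliography}{99}
\bibitem{Mu} I. M\"uller, Z. Physik {\bf 198}, 329 (1967).
\bibitem{IS} W. Israel and J. M. Stewart, Ann. Phys. (N.Y.) {\bf 118}, 341 (1979).
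\bibitem{H97} L. Herrera, A. Di Prisco, J. L. Hern\'andez-Pastora, J. Mart\'{\i}n
and J. Mart\'{\i}nez, Class. Quantum Grav. {\bf 14}, 2239 (1997).
\bibitem{HS} L. Herrera and N. O. Santos, Phys. Rev. D {\bf 70}, 084004 (2004).
\bibitem{HDFT} L. Herrera, A. Di Prisco, E. Fuenmayor and O. Troconis,
\emph{Dynamics of viscous dissipative gravitational collapse: A full causal
approach}, Int. J. Mod. Phys. D {\bf 18}, 129 (2009).
\bibitem{MS} C. W. Misner and D. H. Sharp, Phys. Rev. {\bf 136}, B571 (1964).
\bibitem{HDB} L. Herrera, A. Di Prisco and W. Barreto, \emph{Thermo-inertial
bouncing of a relativistic collapsing sphere: A numerical model},
arXiv:gr-qc/0512032.
\bibitem{HL83} W. A. Hiscock and L. Lindblom, Ann. Phys. (N.Y.) {\bf 151}, 466
(1983).
\bibitem{AC} N. Andersson and G. L. Comer, \emph{Relativistic fluid dynamics:
physics for many different scales}, arXiv:2008.12069.
\bibitem{HM97} L. Herrera and J. Mart\'{\i}nez, Class. Quantum Grav. {\bf 14},
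2697 (1997).
\bibitem{HM98} L. Herrera and J. Mart\'{\i}nez, Class. Quantum Grav. {\bf 15},
407 (1998).
\bibitem{H02} L. Herrera, Phys. Lett. A {\bf 300}, 157 (2002).
\bibitem{axial} \emph{Gravitational radiation within its source},
arXiv:1506.02422.
\bibitem{fRT} \emph{Dynamical conditions and causal transport of dissipative
spherical collapse in $f(R,T)$ gravity}, arXiv:2102.08948.
\bibitem{HL88} W. A. Hiscock and L. Lindblom, Phys. Lett. A {\bf 131}, 509 (1988).
\bibitem{BDN} F. S. Bemfica, M. M. Disconzi and J. Noronha, Phys. Rev. Lett.
{\bf 122}, 221602 (2019).
\bibitem{BDHNR} F. S. Bemfica, M. M. Disconzi, V. Hoang, J. Noronha and
M. Radosz, Phys. Rev. Lett. {\bf 126}, 222301 (2021).
\bibitem{C26} I. Cordeiro, E. Speranza, F. S. Bemfica, M. M. Disconzi and
J. Noronha, \emph{Nonlinear causality and strong hyperbolicity of
Einstein-Israel-Stewart theories of transient relativistic fluid dynamics},
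arXiv:2607.05639.
\bibitem{C25} I. Cordeiro, F. S. Bemfica, E. Speranza and J. Noronha,
\emph{Nonlinear causality of Israel-Stewart theory with diffusion},
arXiv:2507.20064.
\end{thebibliography}
\end{document}
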